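\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\result}[2]{\medskip\noindent\textbf{Result #1.} \textit{#2}\medskip}

\title{Exact cosmography of non-separable $f(R,T)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cosmography constrains a theory of gravity through the derivatives of the scale factor. For $f(R,T)$ gravity this has been done for separable functions with a truncated Taylor series. The general case is harder, since one expansion history traces only a curve in the $(R,T)$ plane. Here we treat arbitrary $f$, with dust described by an action. The histories of the scale factor and of the effective gravitational constant fix $f$, $f_R$ and $f_T$ along the curve, up to a choice of sign. They fix the Hessian up to one number, which measures the sound speed of the dust. If that speed vanishes, $f$ is determined on a two-dimensional region, and we give all its derivatives in closed form. If it is small, we bound the error sharply. The single requirement $G_{\rm eff}\equiv G$ forces a vanishing sound speed and yields exact equations for $f$, $f_{RR}$, $f_{RT}$ and $f_{TT}$ in terms of $H_0$, $\Omega_m$, $q_0$, $j_0$ and $s_0$. The resulting Lagrangian is smooth at all densities if and only if the snap obeys an explicit inequality. We apply these results to the usual dark energy scenarios.
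\end{abstract}

\section{Introduction}

Type Ia supernovae show that the cosmic expansion is accelerating \cite{riess,perl}. A cosmological constant accounts for this, but so do many dark energy models and extended theories of gravity, and recent data have renewed interest in them \cite{desi}. One of these theories is $f(R,T)$ gravity \cite{harko}, whose Lagrangian depends on the Ricci scalar $R$ and on the trace $T$ of the energy-momentum tensor.

Cosmography \cite{visser} offers a way to constrain such a Lagrangian without choosing its form. Capozziello, Cardone and Salzano developed it for $f(R)$ gravity \cite{ccs}. Farias and Moraes extended it to $f(R,T)$ gravity \cite{fm}, expressing $f$, $f_{RR}$ and $f_{RRR}$ today through the deceleration, jerk and snap. They assume that $f=f_1(R)+f_2(T)$, that the homogeneous density is conserved, that $G_{\rm eff}=G$ today, and that $f_1$ is cubic.

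These assumptions are restrictive. Cosmographic results for higher-order theories depend on how the equations are closed \cite{busti}. The conservative form $f_2\propto|T|^{1/2}$ gives a strongly scale-dependent growth of structure \cite{alv}, has difficulties with the background data \cite{vc}, and is not conservative beyond homogeneous solutions \cite{bv}. Moreover, separable models can be rewritten as $f(R)$ gravity with redefined matter \cite{fc,boehmer}, so that a true coupling needs $f_{RT}\neq0$.

Later work has reconstructed separable functions from data \cite{fortunato} and studied the particular model $R+\text{const}\times RT$ \cite{batic}. Reconstructions from a given scale factor have also been made in a two-scalar representation, which requires $f_{RR}f_{TT}\neq f_{RT}^2$ \cite{grl,grl2}. We know of no cosmography for a general $f(R,T)$, and of no result that determines a non-separable $f$ away from the curve traced by the cosmological solution. The goal of this article is to obtain both. The key turns out to be the degenerate case $f_{RR}f_{TT}=f_{RT}^2$, which is exactly the case in which dust has no sound speed.

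Several ingredients are known. We use the dust action of Brown and Kucha\v{r} \cite{bk}, the classical theory of strips and envelopes \cite{ch}, and the reconstruction of a scalar field from the expansion history \cite{beps,ep,ap}. The closest precedent for our Lagrangians is entangled relativity \cite{lmc,er}, a particular degenerate $f(R,L)$ theory whose scalar decouples from dust. We recover it as a special case in Section \ref{other}.

\section{Cosmographic quantities}

We consider a flat Friedmann--Lema\^itre--Robertson--Walker (FLRW) universe with scale factor $a(t)$ and $\dot a>0$. A subscript $0$ denotes the present time $t_0$, and $a_0=1$. The Hubble, deceleration, jerk and snap parameters are
\begin{equation}
H=\frac{\dot a}{a},\qquad q=-\frac{\ddot a}{aH^2},\qquad j=\frac{\dddot a}{aH^3},\qquad s=\frac{\ddddot a}{aH^4}.
\end{equation}
They satisfy
\begin{equation}\label{Hder}
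\dot H=-H^2(1+q),\quad \ddot H=H^3(j+3q+2),\quad \dddot H=H^4[s-4j-3q(q+4)-6].
\end{equation}
In units $8\pi G=c=1$, conserved dust has density $\rho=3H_0^2\Omega_ma^{-3}$. We define
\begin{equation}
\Omega=\frac{\rho}{3H^2},\qquad \kappa=2(1+q)-3\Omega .
\end{equation}
If the history is attributed to General Relativity with dark energy of equation of state $w$, then $\kappa=3(1+w)(1-\Omega)$. Thus $\kappa=0$ for $\Lambda$CDM and $\kappa>0$ in a non-phantom epoch.

\section{Foundations of $f(R,T)$ gravity with dust}

\subsection{Field equations}

We use the signature $(-+++)$, with $R>0$ in de Sitter space, and take all functions to be smooth. The action is
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\tfrac12 f(R,T)+L\right].
\end{equation}
Write $\varphi=f_R$ and $\psi=f_T$. When $L$ is at most linear in $g^{\mu\nu}$, the field equations are \cite{harko}
\begin{equation}\label{fe}
\varphi R_{\mu\nu}-\tfrac12fg_{\mu\nu}+(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)\varphi=T_{\mu\nu}+\psi\,(T_{\mu\nu}-Lg_{\mu\nu}).
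\end{equation}

Reference \cite{fm} uses (\ref{fe}) with $L=p$ and sets the pressure $p$ to zero. Then $T=-\rho$, and the divergence of (\ref{fe}) is
\begin{equation}\label{div0}
\nabla^\mu[(1+\psi)\rho\, u_\mu u_\nu]=\tfrac12\psi\nabla_\nu\rho .
\end{equation}
Together with $\dot\rho=-3H\rho$, this makes $\psi\sqrt\rho$ constant. The further condition $\psi(t_0)=0$ of \cite{fm} then gives $\psi=0$ at all times. That scenario therefore contains no dependence on $T$.

We keep (\ref{fe}) with $L=p$, but derive the matter equations from an action. The convention $p=0$ and a second dust action are treated in Section \ref{other}. We take \cite{bk}
\begin{equation}\label{dust}
L=-\tfrac12\lambda(X+1),\qquad X=g^{\mu\nu}v_\mu v_\nu,\qquad v=d\theta+\xi_I\,d\zeta^I .
\end{equation}
This is linear in $g^{\mu\nu}$, so (\ref{fe}) is exact. It gives $T_{\mu\nu}=\lambda v_\mu v_\nu+Lg_{\mu\nu}$ and $T=-\lambda(X+2)$. Throughout we work where $\varphi>0$, $\psi>-1/2$ and $T<0$.

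Varying $\lambda$ in the total action gives $X+1+\psi(X+2)=0$, that is,
\begin{equation}\label{A}
X=-A,\qquad A=\frac{1+2\psi}{1+\psi}\in(0,2),\qquad \psi=\frac{A-1}{2-A}.
\end{equation}
Define $\rho$ by $A\rho=(1+\psi)\lambda$. Then
\begin{equation}\label{T}
T=-A(2-A)^2\rho,\qquad p=L=-\tfrac12\psi T,\qquad A\rho\,dA=-T\,d\psi .
\end{equation}
Varying $\theta$ gives $\nabla_\mu(A\rho v^\mu)=0$. Varying $\xi_I$ and $\zeta^I$ shows that both are constant along the flow, so $v^\mu(dv)_{\mu\nu}=0$. Hence
\begin{equation}\label{matter}
\nabla_\mu(A\rho v^\mu)=0,\qquad v^\mu\nabla_\mu v_\nu=-\tfrac12\nabla_\nu A .
\end{equation}
Finally, introduce
\begin{equation}\label{U}
U=\varphi R+\psi T-f,\qquad dU=R\,d\varphi+T\,d\psi .
\end{equation}
With $G_{\mu\nu}$ the Einstein tensor, (\ref{fe}) becomes
\begin{equation}\label{fe2}
\varphi G_{\mu\nu}+(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)\varphi=A\rho\,v_\mu v_\nu-\tfrac12Ug_{\mu\nu},
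\end{equation}
and its trace is
\begin{equation}\label{trace}
3\Box\varphi=\varphi R-A^2\rho-2U .
\end{equation}

\subsection{The metric seen by the dust}

In the metric $\hat g=Ag$ the covector $v$ has unit norm. Equations (\ref{matter}) then say that $v$ is geodesic and that the current $\rho v$ is conserved. This is the conformal description of fluid flow due to Synge \cite{synge}. So, for every $f$, the matter is ordinary conserved dust in $\hat g$.

Observers and sources are made of this dust, and $g$ and $\hat g$ have the same light rays. We therefore take the observed $a(t)$ to be the scale factor of $\hat g$.

Now put
\begin{equation}\label{Z}
\sigma=\sqrt{\tfrac32}\,\ln\varphi,\qquad V=\frac{U}{2\varphi^2},\qquad Z^2=\frac A\varphi=\frac{1+2f_T}{(1+f_T)f_R}.
\end{equation}
In the Einstein frame $g^E=\varphi g=\hat g/Z^2$, Equation (\ref{fe2}) reads
\begin{equation}\label{ein}
G^E_{\mu\nu}=\partial_\mu\sigma\partial_\nu\sigma-\left[\tfrac12(\partial\sigma)_E^2+V\right]g^E_{\mu\nu}+Z^2\rho\,v_\mu v_\nu .
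\end{equation}
Thus $Z^2=G_{\rm eff}/G$ is the strength with which dust sources the Einstein tensor of $\hat g$. It is the inverse square of the running Planck mass, which standard sirens can measure \cite{belgacem}. To first order in $f_T$ it equals $(1+f_T)/f_R$, the effective coupling of \cite{harko,fm}.

\subsection{Sound speed}

Where $f_{RR}\ne0$ we can use $(\varphi,T)$ as coordinates. The function $W=\varphi R-f$ obeys $dW=R\,d\varphi-\psi\,dT$. With derivatives taken in these coordinates, define
\begin{equation}\label{defs}
\Delta=\frac{\partial R}{\partial\varphi},\qquad \beta=\frac{\partial\psi}{\partial\varphi}=-\frac{\partial R}{\partial T},\qquad \chi=T\frac{\partial\psi}{\partial T}.
\end{equation}
The chain rule gives
\begin{equation}\label{hess}
f_{RR}=\frac1\Delta,\quad f_{RT}=\frac\beta\Delta,\quad f_{TT}=\frac{\beta^2}\Delta+\frac\chi T,\quad\text{so}\quad
\chi=T\,\frac{f_{RR}f_{TT}-f_{RT}^2}{f_{RR}} .
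\end{equation}

Equation (\ref{trace}) is a wave equation for $\varphi$ whose source depends only on $\varphi$ and $T$. Equations (\ref{matter}) are the relativistic Euler equations for the velocity $v/\sqrt A$, the number density $\nu=A^{3/2}\rho=-T\sqrt A\,(1+\psi)^2$ and the specific enthalpy $\sqrt A$. Gradients of $\varphi$ do not enter their principal part. The squared sound speed is therefore
\begin{equation}\label{cs}
c_s^2=\left.\frac{\partial\ln\sqrt A}{\partial\ln\nu}\right|_\varphi=\frac{\chi}{2(1+\psi)(1+2\psi)+(5+8\psi)\chi}.
\end{equation}
We call $f$ \emph{cold} if $f_{RR}f_{TT}=f_{RT}^2$ identically. Where $f_{RR}\neq0$, this is equivalent to $c_s=0$. A separable function with $f_{RR}\neq0$ is cold only if it is linear in $T$.

\section{Cosmography of non-separable $f(R,T)$ gravity}

\subsection{Arbitrary functions}

A \emph{history} consists of $\Omega_m>0$ and positive functions $a(t)$ and $Z(t)$ on an open interval $I\ni t_0$, with $a_0=Z_0=1$. We say that $f$ \emph{realizes} it if the theory has a flat FLRW solution with these data and with $\varphi_0=1$. This normalization gives $\psi_0=0$, so both conditions of \cite{fm} hold today. Another value of $\varphi_0$ would only multiply $\varphi(t)$ below by a constant.

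The Einstein frame has scale factor $a/Z$, time element $dt/Z$, Hubble rate $ZH-\dot Z$ and dust density $Z^4\rho$. The two Friedmann equations contained in (\ref{ein}) are therefore
\begin{align}
\dot\sigma^2&=K\equiv\frac{2(\ddot Z-H\dot Z)}{Z}-2\dot H-Z^2\rho,\label{K}\\
V&=3(ZH-\dot Z)^2-\tfrac12Z^2K-Z^4\rho .\label{V}
\end{align}
These have the form known from scalar-tensor reconstruction \cite{beps,ep}, but they hold here for every $f$. In particular $K\ge0$.

Suppose that $K>0$, and let $\eps=\pm1$ be the sign of $\dot\sigma$. Equations (\ref{A}), (\ref{T}), (\ref{U}) and (\ref{Z}) give in turn
\begin{equation}\label{strip}
\begin{gathered}
\varphi=\exp\Big(\eps\sqrt{\tfrac23}\int_{t_0}^t\!\sqrt K\,dt\Big),\qquad A=Z^2\varphi,\qquad \psi=\frac{A-1}{2-A},\qquad U=2\varphi^2V,\\
T=-A(2-A)^2\rho,\qquad R=\frac{\dot U-T\dot\psi}{\dot\varphi},\qquad f=\varphi R+\psi T-U .
\end{gathered}
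\end{equation}
These formulas prescribe $f$, $f_R$ and $f_T$ along a curve $(R(t),T(t))$. We call them the \emph{cosmographic strip}.

Conversely, suppose that $A<2$ on $I$ and that $f$ has these values. Set $g=\hat g/A$, $v=-dt$ and $\lambda=-(1+\psi)T$. The matter equations hold by construction. By (\ref{K}) and (\ref{V}), Equation (\ref{ein}) holds with the given functions of time, and hence so does (\ref{fe2}).

It remains to check that $R(t)$ is the Ricci scalar $R[g]$ of $g$. The divergence of the left side of (\ref{fe2}) is $-\frac12R[g]\nabla_\nu\varphi$. By (\ref{matter}) and (\ref{T}), that of the right side is $\frac12(T\nabla_\nu\psi-\nabla_\nu U)$. Hence $\dot U=R[g]\dot\varphi+T\dot\psi$. Since $\dot\varphi\ne0$, we get $R[g]=R(t)$, and all the equations of the theory hold.

Along the curve, (\ref{defs}) gives $\dot\psi=\beta\dot\varphi+\chi\dot T/T$ and $\dot R=\Delta\dot\varphi-\beta\dot T$. Thus
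\begin{equation}\label{betaDelta}
\beta=\frac{\dot\psi-\chi\dot T/T}{\dot\varphi},\qquad \Delta=\frac{\dot R+\beta\dot T}{\dot\varphi}.
\end{equation}
We have shown the following.

\result{1}{No $f(R,T)$ realizes a history with $K<0$ somewhere. If $K>0$, then $f$ realizes the history if and only if, for one of the two signs $\eps$, we have $A<2$ on $I$ and $f$ contains the strip (\ref{strip}). Where $f_{RR}\neq0$, its Hessian along the curve is given by (\ref{hess}) and (\ref{betaDelta}), in which $\chi$ is the only quantity not fixed by the strip.}

\subsection{Cold functions}

Fix a strip. Since $\varphi(t)$ is strictly monotonic, the strip defines two functions $U(\varphi)$ and $\psi=\tau(\varphi)$ on the interval $J=\varphi(I)$. Primes will denote derivatives with respect to $\varphi$.

Let $f$ be cold and contain the strip. If $f_{RR}$ vanished at a point of the curve, then $f_{RT}$ would vanish there too, giving $\dot\varphi=0$. So $f_{RR}\neq0$, and $(\varphi,T)$ are local coordinates. Since $\chi=0$, $\psi$ does not depend on $T$, and by (\ref{U}) neither does $U$. Both therefore equal their values on the curve, and (\ref{U}) gives
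\begin{equation}\label{env}
R=U'(\varphi)-\tau'(\varphi)T,\qquad f=\varphi R-U(\varphi)+\tau(\varphi)T .
\end{equation}
It follows that
\begin{equation}\label{Delta}
\Delta=\frac1{f_{RR}}=U''(\varphi)-\tau''(\varphi)T\neq0 .
\end{equation}

Conversely, wherever $U''-\tau''T\neq0$, the first equation in (\ref{env}) can be solved for $\varphi(R,T)$. The second then has differential $df=\varphi\,dR+\tau(\varphi)\,dT$. This $f$ is cold and contains the strip. Its graph is the envelope of the tangent planes along the cosmic curve.

Its derivatives follow as in Lagrange's reversion theorem. From (\ref{env}) we have $\varphi_T=\tau'\varphi_R$, so the three second derivatives of $f$ are $\varphi_R$, $\tau'\varphi_R$ and $\tau'^2\varphi_R$. For any function $b(\varphi)$,
\[
\partial_T(b\,\varphi_R)=\partial_R(b\,\varphi_T)=\partial_R(b\,\tau'\varphi_R).
\]
Each further $\partial_T$ can thus be traded for a $\partial_R$ and a factor $\tau'$. At fixed $T$ we have $\partial_R=\Delta^{-1}\partial_\varphi$, and hence
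\begin{equation}\label{all}
\frac{\partial^{m+n}f}{\partial R^m\,\partial T^n}=\left(\frac1\Delta\frac{\partial}{\partial\varphi}\right)^{m+n-2}\frac{\tau'(\varphi)^n}{\Delta},\qquad m+n\ge2 .
\end{equation}

\result{2}{A cold $f$ containing the strip exists near a point of the cosmic curve if and only if $U''-\tau''T\neq0$ there. It is then unique on a two-dimensional neighbourhood of that point. It is given by (\ref{env}), and its derivatives by (\ref{all}).}

\subsection{Constant gravitational coupling}

We now impose $G_{\rm eff}=G$ identically in $R$ and $T$, rather than at one instant. By (\ref{Z}), this is the equation
\begin{equation}\label{pde}
(1+f_T)(2-f_R)=1,\qquad\text{that is,}\qquad \tau(\varphi)=\frac{\varphi-1}{2-\varphi}.
\end{equation}
Since $f_T$ is a function of $f_R$, every solution is cold. Conversely, a cold $f$ that realizes a history with $Z\equiv1$ and $K>0$ obeys (\ref{pde}) near the curve, by Result 2.

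These theories have a simple meaning. With $A=\varphi$ we have $\hat g=g^E$, and (\ref{T}) and (\ref{env}) give $R=U'+\varphi\rho$. The density then cancels from (\ref{trace}), which becomes
\begin{equation}\label{kg}
3\Box\varphi=\varphi U'-2U,\qquad\text{or equivalently}\qquad \hat\Box\sigma=V_\sigma .
\end{equation}
Equations (\ref{matter}), (\ref{ein}) and (\ref{kg}) describe General Relativity with dust and a minimally coupled scalar field. In the other direction, (\ref{kg}) and the trace of (\ref{fe2}) return $R[g]=U'+\varphi\rho$. The two systems thus have the same solutions on the domain of $f$, with no symmetry assumed. In particular the dust feels neither a pressure nor a fifth force.

For $Z\equiv1$, Equations (\ref{K}) and (\ref{V}) give $K=-2\dot H-\rho=\kappa H^2$ and $V=3H^2+\dot H-\rho/2=H^2(1-2q+\kappa/2)$. Differentiating with (\ref{Hder}) and $\dot\rho=-3H\rho$, we find
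\begin{gather*}
\dot K=H^3[2(1-j)-3\kappa],\qquad \dot V=H^3\left[j-1-\tfrac32\kappa\right],\\
\ddot V=H^4\left[s+2j+3q+\tfrac32\kappa(4+q)\right].
\end{gather*}
Since $V_\sigma=\dot V/\dot\sigma$ and $V_{\sigma\sigma}=[\ddot V-\dot V\dot K/(2K)]/K$,
\begin{equation}
\frac{V_\sigma}{H^2}=\eps\,\frac{j-1-\frac32\kappa}{\sqrt\kappa},\qquad
\frac{V_{\sigma\sigma}}{H^2}=\frac{15}4+\frac{3q}2+\frac{s+2j+3q}{\kappa}+\frac{(j-1)^2}{\kappa^2}.
\end{equation}
Relations of this kind for quintessence are due to Chakraborty, Dunsby and Scherrer; see \cite{ap} and references therein.

From $U=2\varphi^2V$ and $\varphi\,\partial_\varphi=\sqrt{3/2}\,\partial_\sigma$ we get
\begin{equation}\label{Uder}
U'=\varphi\,(4V+\sqrt6\,V_\sigma),\qquad U''=4V+3\sqrt6\,V_\sigma+3V_{\sigma\sigma}=H^2\mathcal D,
\end{equation}
where we have defined
\begin{align}
\mathcal P&=\eps\sqrt{6/\kappa}\,\left(j-1-\tfrac32\kappa\right),\\
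\mathcal D&=\frac{61}4-\frac{7q}2+2\kappa+3\mathcal P+\frac{3(s+2j+3q)}{\kappa}+\frac{3(j-1)^2}{\kappa^2}.\label{D}
\end{align}
At $t_0$ we have $\varphi=1$, $\tau=0$, $\tau'=1$ and $\tau''=2$. Equations (\ref{env})--(\ref{all}) then give the cosmographic equations
\begin{gather}
T_0=-3H_0^2\Omega_m,\qquad R_0=H_0^2\,[6(1-q_0)+\kappa_0+\mathcal P_0],\label{c1}\\
f^{(0)}=H_0^2\,(4-2q_0+\mathcal P_0),\qquad f_R^{(0)}=1,\qquad f_T^{(0)}=0,\label{c2}\\
f_{RR}^{(0)}=f_{RT}^{(0)}=f_{TT}^{(0)}=\frac{1}{H_0^2\,(\mathcal D_0+6\Omega_m)}.\label{c3}
\end{gather}
Higher derivatives of $U$ are obtained by applying $\dot\varphi^{-1}d/dt$ to (\ref{Uder}), and each application brings in one more derivative of $a$.

\result{3}{Suppose that $\kappa_0\neq0$. A function obeying $G_{\rm eff}\equiv G$ realizes $a(t)$ near $t_0$ with sign $\eps$ if and only if $\kappa_0>0$ and $\mathcal D_0+6\Omega_m\neq0$. It is unique near $(R_0,T_0)$, is non-separable, and satisfies (\ref{c1})--(\ref{c3}). For $N\geq2$, all its derivatives of order $N$ follow from (\ref{all}) and depend only on $\Omega_m$ and the derivatives of $a$ at $t_0$ up to order $N+2$.}

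No truncation has been made. Equations (\ref{c1}) and (\ref{c2}) even hold for non-cold functions, provided that $Z\equiv1$ along the history. For those, set $y=\dot\varphi_0/H_0=\eps\sqrt{2\kappa_0/3}$. Then $\dot T_0/T_0=-(3+y)H_0$, and the Hessian is (\ref{hess}) with
\begin{equation}
\beta_0=1+\chi_0\Big(1+\frac3y\Big),\qquad \Delta_0=H_0^2\Big[\mathcal D_0+6\Omega_m+3\Omega_m\chi_0\Big(1+\frac3y\Big)^2\Big].
\end{equation}

\subsection{Regularity at all densities}

The universe contains voids and collapsed objects, so $f$ should be defined far from the mean density. Take a history with $Z\equiv1$, and with $\kappa>0$ and $\varphi<2$ on $I$. Changing the density at the fixed field value $\varphi(t)$ moves the point $(R,T)$ along the half-line
\[
\ell_t:\qquad R=U'(\varphi(t))-\tau'(\varphi(t))\,T,\qquad T<0 .
\]
We call a realization \emph{regular} if it is smooth and obeys (\ref{pde}) on an open set containing every $\ell_t$.

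Let $f$ be regular. Differentiating $f_T=\tau(f_R)$ with respect to $R$ shows that, along $\ell_t$,
\[
\frac{df_R}{dT}=\left[\tau'(f_R)-\tau'(\varphi(t))\right]f_{RR}.
\]
By uniqueness for this ordinary differential equation, $f_R=\varphi(t)$ on all of $\ell_t$. So $f$ is affine on $\ell_t$ and is fixed there by the strip.

A second differentiation gives $df_{RR}/dT=\tau''f_{RR}^2$ along $\ell_t$. With the value (\ref{Delta}) on the cosmic curve, the solution is $f_{RR}=1/(U''-\tau''T)$. This must stay finite for all $T<0$. Since $\tau''=2(2-\varphi)^{-3}>0$, we need $U''\ge0$.

Conversely, if $U''\ge0$ on $J$, then $\Delta>0$ on $J\times(-\infty,0)$. At each fixed $T$, $R$ is then strictly increasing in $\varphi$. Hence (\ref{env}) defines one smooth function on the open union of the half-lines, namely
\begin{equation}\label{max}
f(R,T)=\max_{\varphi\in J}\left[\varphi R-U(\varphi)+\frac{\varphi-1}{2-\varphi}\,T\right].
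\end{equation}

\result{4}{A regular realization exists if and only if $\mathcal D\ge0$ throughout $I$, that is,
\begin{equation}\label{snap}
s\ \ge\ -2j-3q-\frac{(j-1)^2}{\kappa}-\kappa\left(\frac{61}{12}-\frac{7q}6+\frac{2\kappa}3+\mathcal P\right).
\end{equation}
On the union of the half-lines it is unique, is given by (\ref{max}), and has $f_{RR}>0$.}

For $\eps=+1$, the requirement $\varphi<2$ holds automatically in the past.

\subsection{Small sound speed}

Observations can only bound $c_s$, so we need to know how far a nearly cold function can be from the cold one. By (\ref{cs}), a small non-negative $c_s^2$ means $0\le\chi\le\eta$ for some small $\eta$. Near $\psi=0$ one has $\chi\simeq2c_s^2$.

Let $f$ and the cold function $f^c$ contain the same strip. Suppose that both have $f_{RR}>0$, and that for both of them $(\varphi,T)$ are coordinates on a rectangle $J\times\mathcal T$ containing the cosmic curve. Write that curve as $T=T_*(\varphi)$.

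The transforms $W$ and $W^c=U-\tau T$ agree at $T=T_*(\varphi)$, and so do their first $T$-derivatives. Moreover $\partial_T^2W=\chi/|T|$ and $\partial_T^2W^c=0$. Integrating twice gives
\begin{equation}\label{Wb}
0\le W-W^c\le\eta\,|T_*|\,h(T/T_*),\qquad h(x)=x\ln x-x+1 .
\end{equation}
Both transforms are convex in $\varphi$, so $f=\max_\varphi(\varphi R-W)$ and $f^c=\max_\varphi(\varphi R-W^c)$. Evaluating the expression for $f^c$ at $\varphi=f_R$ gives $f^c\ge f$. Evaluating the one for $f$ at $\varphi=f^c_R$ gives a bound in the other direction.

\result{5}{Under these assumptions, if $0\le\chi\le\eta$, then wherever both functions are defined
\begin{equation}
0\ \le\ f^c-f\ \le\ \eta\,|T_*|\,h(T/T_*),\qquad T_*=T_*(f^c_R).
\end{equation}}

Both bounds are sharp. The first is attained for $\chi\equiv0$. For the second, take $W=W^c+\eta|T_*|h(T/T_*)$, which has the same strip and $\chi\equiv\eta$. It gives $f^c-f=\eta|T_*|h+O(\eta^2)$ on compact sets.

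\section{Results for particular scenarios}

\subsection{Dark energy parametrizations}

Following \cite{fm}, we evaluate the equations for histories generated by a dark energy equation of state $w(a)$. Let $x=\ln a$ and $\Omega_X=1-\Omega$, and define
\begin{equation}
u=3+\frac{\ddot\sigma}{H\dot\sigma}=\frac32(1-w)+\frac{w_x}{2(1+w)} .
\end{equation}
Equation (\ref{kg}) gives $V_\sigma=-uH\dot\sigma$, and hence $V_{\sigma\sigma}=H^2[u(4+q-u)-u_x]$. Also $V=\frac32(1-w)\Omega_XH^2$. Therefore
\begin{equation}\label{Dw}
\mathcal P=-\eps u\sqrt{6\kappa},\qquad \mathcal D=6(1-w)\Omega_X+3\mathcal P+3u(4+q-u)-3u_x ,
\end{equation}
with $q=\frac12+\frac32w\Omega_X$ and $\kappa=3(1+w)\Omega_X$.

\subsubsection{$\Lambda$CDM}

Here $\kappa=0$, so $\varphi$ is constant and the uniqueness statements do not apply. Besides $f=R-2\Lambda$, we may take (\ref{max}) with $U=2\Lambda\varphi^2$ and $J=(0,2)$. For $\Lambda>0$ this function is smooth on $T<0$, $R>-T/4$, and it has $V=\Lambda$.

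Every dust solution of General Relativity with cosmological constant $\Lambda$, homogeneous or not, solves this theory with $\varphi=1$. On these solutions $\hat g=g$ and $p=0$. The theory is nevertheless non-separable, with
\[
f_{RR}^{(0)}=f_{RT}^{(0)}=f_{TT}^{(0)}=\frac1{6H_0^2(2-\Omega_m)} .
\]

\subsubsection{Quiessence}

For constant $w\in(-1,0)$, Equation (\ref{Dw}) becomes
\begin{equation}
\mathcal D=\tfrac32(1-w)\left[\left(3\sqrt{1+w}-\eps\sqrt{2\Omega_X}\right)\left(3\sqrt{1+w}-2\eps\sqrt{2\Omega_X}\right)-\tfrac92w\,\Omega\right].
\end{equation}
The product inside the bracket is at least $-\Omega_X/2$. So $\mathcal D\ge0$ whenever $9|w|\Omega\ge1-\Omega$. Since $\Omega$ grows towards the past, it is enough to check this today.

Hence, for $-1<w<-1/3$ and $\Omega_m>1/4$, the entire past history has a unique regular realization with $\eps=+1$. For example, $w=-0.9$ and $\Omega_m=0.3$ give $\mathcal D_0\simeq4.41$ and $f_{RT}^{(0)}\simeq0.16\,H_0^{-2}$.

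\subsubsection{Evolving dark energy}

For the Chevallier--Polarski--Linder form $w=w_0+w_a(1-a)$ \cite{cp,linder} with $w_0>-1$,
\[
u_0=\frac32(1-w_0)-\frac{w_a}{2(1+w_0)},\qquad
(u_x)_0=\frac32w_a-\frac{w_a}{2(1+w_0)}-\frac{w_a^2}{2(1+w_0)^2}.
\]
Inserting these in (\ref{Dw}) and (\ref{c1})--(\ref{c3}) gives $f$ and its Hessian in terms of $(H_0,\Omega_m,w_0,w_a)$.

If the history crosses $w=-1$, as the fits in \cite{desi} do, then $\kappa<0$ on one side of the crossing. By Result 1, no $f(R,T)$ realizes it with constant $G_{\rm eff}$, whether or not $f$ is cold.

With a running coupling, every $a(t)$ is realized near $t_0$ by a cold function. First choose $\ddot Z_0$ large enough that $K_0>0$. Since $R$ is the curvature of $\hat g/(Z^2\varphi)$, its derivative $\dot R$ contains $\dddot\sigma$ linearly. Through (\ref{K}) it therefore contains $d^4Z/dt^4$, with a non-zero coefficient. No other term of $\Delta=(\dot R+\tau'\dot T)/\dot\varphi$ contains that derivative. We can thus choose it so that $\Delta_0\neq0$, and Result 2 applies.

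\subsection{Restricting a particular model}

The borderline case of Result 4 is elementary. If $U=2b_1\varphi+2b_2$, the maximum in (\ref{max}) gives
\begin{equation}\label{model}
f=2(R-2b_1)-T-2\sqrt{T(2b_1-R)}-2b_2,\qquad R-2b_1>-T/4 .
\end{equation}
This is a non-separable counterpart of the square-root model considered in \cite{fm}. Its potential is $V=b_1e^{-\sqrt{2/3}\,\sigma}+b_2e^{-2\sqrt{2/3}\,\sigma}$.

A history with $Z\equiv1$, $\kappa>0$ and $\varphi<2$ is realized by (\ref{model}) if and only if equality holds in (\ref{snap}) throughout $I$. This is a null test of the model. When it is passed, (\ref{Uder}) fixes the parameters:
\begin{equation}
b_1=H_0^2\left(2-4q_0+\kappa_0+\tfrac12\mathcal P_0\right),\qquad
b_2=-H_0^2\left(1-2q_0+\tfrac12\kappa_0+\tfrac12\mathcal P_0\right).
\end{equation}

\subsection{Other descriptions of dust}\label{other}

An $f(R,T)$ theory depends on how its matter is described, so we also treat the two other common choices.

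\subsubsection{Brown's fluid}

In this description \cite{brown,boehmer}, $L=T=-\nu$, where $\nabla_\mu(\nu u^\mu)=0$ and $u^\mu$ is the four-velocity. The metric variation is $\delta\nu=\frac12\nu(g_{\mu\nu}+u_\mu u_\nu)\delta g^{\mu\nu}$. Varying the action gives (\ref{fe2}) again, now with
\begin{equation}\label{brownA}
A=(1+\psi/2)^2,\qquad v_\mu=\sqrt A\,u_\mu,\qquad T=-A^{3/2}\rho .
\end{equation}
The identity $A\rho\,dA=-T\,d\psi$ still holds. The divergence of (\ref{fe2}) then gives (\ref{matter}), and $c_s^2=\chi/(2+\psi)$.

Results 1, 2 and 5 therefore hold with (\ref{brownA}) used in the strip, and the restriction $A<2$ disappears. The condition $G_{\rm eff}\equiv G$ now gives $\tau=2(\sqrt\varphi-1)$. Since $\tau'(1)=1$ and $\tau''(1)=-1/2$, Result 3 holds with $\mathcal D_0+6\Omega_m$ replaced by $\mathcal D_0-\frac32\Omega_m$.

Because $\tau''<0$, the inequality in Result 4 is reversed. A regular realization exists exactly when $\mathcal D\le0$, and it has $f_{RR}<0$. The sign of $\mathcal D$ thus decides which of the two dust actions admits a regular Lagrangian. For $U=0$ we obtain $f+2L=-L^2/R$, which is entangled relativity \cite{lmc,er}.

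\subsubsection{Pressure set to zero}

Finally, we adopt the conventions of \cite{fm}: $p=L=0$ in (\ref{fe}), $a(t)$ is the scale factor of $g$, and $G_{\rm eff}/G=(1+f_T)/f_R$. We do not assume separability or conservation. The identity $G_{\rm eff}\equiv G$ means $f_T=f_R-1$, so $f=\Phi(R+T)-T$ for some function $\Phi$.

Equations (\ref{fe}) and (\ref{div0}) become
\begin{gather}
\ddot\varphi-H\dot\varphi+(2\dot H+\rho)\varphi=0,\qquad (3\varphi-1)\dot\rho=-2\rho(\dot\varphi+3H\varphi),\label{p0a}\\
f=\varphi\,(R+2\rho-6H^2)-6H\dot\varphi,\label{p0b}
\end{gather}
with $R=6(\dot H+2H^2)$ and $T=-\rho$. Given $a(t)$, Equations (\ref{p0a}) determine $\varphi$ and $\rho$ near $t_0$ from $\varphi_0=1$, $\rho_0=3H_0^2\Omega_m$ and one free constant $y=\dot\varphi_0/H_0$.

Differentiating (\ref{p0b}) and using (\ref{p0a}) gives $\dot f+\dot T=\varphi(\dot R+\dot T)$. So, if $\dot R+\dot T\neq0$ at $t_0$, there is locally exactly one $\Phi$. Every derivative of $f$ of order $N\ge2$ equals $[(\dot R+\dot T)^{-1}d/dt]^{N-1}\varphi$. Using $\dot R=6H^3(j-q-2)$, we find
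\begin{gather}
f^{(0)}=6H_0^2(\Omega_m-q_0-y),\\
f_{RR}^{(0)}=f_{RT}^{(0)}=f_{TT}^{(0)}=\frac{y}{3H_0^2\,[2(j_0-q_0-2)+(3+y)\Omega_m]} .
\end{gather}
An exact non-separable cosmography thus exists in these conventions too. However, by (\ref{div0}), density gradients exert a force on the dust wherever $\varphi\neq1$. This is why we prefer the variational description.

\section{Conclusions}

We have obtained the cosmography of $f(R,T)$ gravity without assuming separability and without truncating the Lagrangian. For an arbitrary $f$, a history with $K>0$ fixes a strip, up to a sign, and imposes nothing else. The freedom left in the Hessian is the sound speed of the dust. When that speed vanishes the strip determines $f$ on an open set, and when it is small the error obeys a sharp bound.

The condition $G_{\rm eff}\equiv G$ closes the system by itself. It gives the exact equations (\ref{c1})--(\ref{c3}), all higher derivatives through (\ref{all}), and the necessary and sufficient condition (\ref{snap}) for regularity at all densities. In these theories the dust has no sound speed and feels no fifth force.

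The results have limits. The constant-coupling theories are dynamically equivalent to quintessence with dust. Cosmography selects the Lagrangian within $f(R,T)$ gravity, but it cannot tell these two descriptions apart. Uniqueness fails on exact $\Lambda$CDM, and the equations are sensitive to errors when $\kappa_0$ is small. We have made no fit to data.

As in \cite{fm}, matter has been modelled as dust. We make no claim about stellar interiors, or about coupling the trace to Standard Model fields, where further obstacles are known \cite{lms}.

\end{document}
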